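# A Vandermonde proof that $n$-dependent fields are Artin–Schreier closed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hempel proved that every infinite $n$-dependent field of positive characteristic is Artin–Schreier closed. We give a half-page proof. Its only algebraic ingredients are the Vandermonde determinant and the congruence $u^p\equiv u$ modulo the image of the Artin–Schreier map. The same argument covers type-definable fields. A variant shows that every $n$-dependent commutative $\mathbb F_p$-algebra is a finite product of henselian local rings.

## 1. Introduction

Fix a prime $p$ and an integer $n\ge 1$. Write $\wp(x)=x^p-x$ and $[m]=\{0,\dots,m-1\}$. A field $K$ of characteristic $p$ is *Artin–Schreier closed* if $\wp(K)=K$.

A formula $\varphi(x;y_0,\dots,y_{n-1})$ has the *$n$-independence property* ($\mathrm{IP}_n$) in a structure if, for every $m\ge1$, there are parameters $a_{k,i}$ (for $k<n$ and $i<m$) and $c_I$ (for $I\subseteq[m]^n$) such that
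$$
\varphi(c_I;a_{0,i_0},\dots,a_{n-1,i_{n-1}})\iff (i_0,\dots,i_{n-1})\in I .
$$
By compactness, this is equivalent to the usual definition, which has $\omega$ in place of $[m]$ and takes the parameters in an elementary extension. A structure is *$n$-dependent* if no formula has $\mathrm{IP}_n$. For $n=1$ this is NIP.

Our subject is the main theorem of [H].

**Theorem 1** (Hempel [H, Theorem 6.3]). *Every infinite $n$-dependent field of characteristic $p$ is Artin–Schreier closed.*

### Previous proofs

Scanlon [S] proved the theorem for stable fields, and Kaplan, Scanlon and Wagner [KSW] proved it for NIP fields. Hempel's proof for all $n$ extends theirs. It has four steps.

1. Prove a Baldwin–Saxl chain condition for $n$-dependent families of subgroups.
2. Pass to a saturated field $K$, and choose an algebraically independent array in the perfect subfield $\bigcap_i K^{p^i}$.
3. For the resulting tuple $\bar a$ of products, show that the algebraic group $G_{\bar a}=\{\bar x: a_0\wp(x_0)=a_1\wp(x_1)=\cdots\}$ is connected. Deduce from the structure theory of algebraic groups that it is isomorphic to the additive group.
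4. Identify the endomorphism of the additive group induced by a projection $G_{\bar a}\to G_{\bar a'}$, and use the chain condition to see that it is onto on $K$-points.

I know of two simplifications.

- Bays [CH, Appendix A] replaced step 3 by an explicit isomorphism, constructed from Moore matrices over a perfect field. Together with steps 1, 2 and 4, this gives the simplest earlier proof I know for all $n$.
- For $n=1$, Johnson [J2, §4] gave a proof without algebraic groups, which also handles type-definable fields. It factors the additive polynomials attached to finite subgroups of $K$, applies a descent argument in an Artin–Schreier extension, and contradicts a chain condition.

Boissonneau [B] observed that Hempel's proof yields an explicit formula with $\mathrm{IP}_n$, namely $\exists z\,(x=y_0\cdots y_{n-1}\wp(z))$. He refers to [H] for the algebraic part. We use the same formula, with the $y_k$ inverted.

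### What is new

The proof in Section 2 uses none of the four steps and quotes no result from these papers. It produces the witnesses to $\mathrm{IP}_n$ inside the given field, perfect or not, by solving one Vandermonde system. The parameters $a_{k,i}$ are powers of a single element, so passing from $n=1$ to general $n$ only requires writing an exponent in base $m$.

Sections 3 and 4 are not needed for Theorem 1. They use the same calculation to extend two theorems of Johnson from $n=1$ to all $n$: one on type-definable fields [J2] and one on $\mathbb F_p$-algebras [J1]. To my knowledge these extensions are new. We also obtain short proofs of theorems of Chernikov–Kaplan–Simon [CKS] and Chernikov–Hempel [CH].

## 2. The proof

Let $K$ be an infinite field of characteristic $p$. Since $\wp$ is additive, $\wp(K)$ is a subgroup of $(K,+)$. Write $u\equiv v$ for $u-v\in\wp(K)$. Such congruences can be added, and
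$$
u\equiv u^p\equiv u^{p^2}\equiv\cdots\qquad\text{for every }u\in K .
$$

**Lemma 2.** *For every $N\ge1$ there is $s\in K$ with the following property: for all $e_0,\dots,e_{N-1}\in K$, there is $c\in K$ such that $c\,s^j\equiv e_j$ for all $j<N$.*

*Proof.* Since $K$ is infinite, we can choose $t\in K^\times$ such that $t,t^p,\dots,t^{p^{N-1}}$ are distinct. Put $s=t^{p^N}$. The Vandermonde matrix $\big((t^{p^i})^j\big)_{j,i<N}$ is invertible. So, given the $e_j$, there are $b_0,\dots,b_{N-1}\in K$ with
$$
e_j=\sum_{i<N} b_i\,t^{jp^i}\qquad(j<N). \tag{1}
$$
Raising the $i$-th summand to the power $p^{N-i}$ does not change its class modulo $\wp(K)$. Hence
$$
e_j\equiv\sum_{i<N} b_i^{\,p^{N-i}}\,t^{jp^N}=c\,s^j,
\qquad\text{where } c=\sum_{i<N} b_i^{\,p^{N-i}} . \tag{2}
$$
The element $c$ does not depend on $j$. ∎

*Proof of Theorem 1.* Suppose that $e\in K\setminus\wp(K)$. We show that the formula
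$$
\varphi(x;y_0,\dots,y_{n-1}):\qquad \exists z\ \big(x\,y_0\cdots y_{n-1}=z^p-z\big)
$$
has $\mathrm{IP}_n$. Given $m$, take $s$ from Lemma 2 for $N=m^n$, and put $a_{k,i}=s^{\,i m^k}$. Identify $[m]^n$ with $[N]$ by the base-$m$ expansion
$$
(i_0,\dots,i_{n-1})\longleftrightarrow j=i_0+i_1m+\dots+i_{n-1}m^{n-1}.
$$
Then $a_{0,i_0}\cdots a_{n-1,i_{n-1}}=s^j$. For each $I\subseteq[N]$, the lemma gives $c_I\in K$ with
$$
c_I\,s^j\equiv
\begin{cases}0&\text{if } j\in I,\\ e&\text{if } j\notin I.\end{cases} \tag{3}
$$
Since $e\not\equiv0$, the formula $\varphi(c_I;a_{0,i_0},\dots,a_{n-1,i_{n-1}})$ holds exactly when $(i_0,\dots,i_{n-1})\in I$. ∎

**Remark on the ingredients.** Replacing a term by its $p$-th power modulo $\wp(K)$ is a classical device of Artin–Schreier theory. The matrix in (1) is also the Moore matrix of $1,t,\dots,t^{N-1}$, and the use of Moore matrices in this problem is due to Bays. Here the matrix is used to interpolate the $e_j$ by the additive polynomial $\sum_i b_iX^{p^i}$, whose values agree modulo $\wp(K)$ with those of the single monomial $cX^{p^N}$.

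## 3. Two further consequences of Lemma 2

The lemma prescribes the coset of $c\,s^j$, which is more than deciding whether $c\,s^j$ lies in $\wp(K)$. This gives two further results directly. For $n=1$, the first is the main theorem of [J2], which answered a question from [KSW].

**Theorem 3.** *Let $K$ be an infinite field of characteristic $p$ that is type-definable, over a small set, in a sufficiently saturated $n$-dependent structure. Then $K$ is Artin–Schreier closed.*

*Proof.* Suppose that $e\in K\setminus\wp(K)$. For $d\in\{0,e\}$, let
$$
X_d=\{(x,y_0,\dots,y_{n-1})\in K^{n+1}:\ x\,y_0\cdots y_{n-1}=d+\wp(z)\text{ for some }z\in K\}.
$$
Each $X_d$ is a projection of a type-definable set, so it is type-definable by saturation. The two sets are disjoint. By compactness, some formula $\theta(x;y_0,\dots,y_{n-1})$ holds on $X_0$ and fails on $X_e$. By (3), the elements $a_{k,i}$ and $c_I$ of Section 2 witness $\mathrm{IP}_n$ for $\theta$. Any parameters in $\theta$ can be absorbed into the tuples $c_I$, so this contradicts $n$-dependence. ∎

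Recall that a formula $\psi(x;w)$ has $\mathrm{TP}_2$ if, for every $N$, there are parameters $(w_{j,l})_{j<N,\,l<\omega}$ with two properties:

- for each $j$, the formulas $\psi(x;w_{j,l})$, $l<\omega$, are pairwise inconsistent;
- for each $f:[N]\to\omega$, the set $\{\psi(x;w_{j,f(j)}):j<N\}$ is consistent.

**Theorem 4** (Chernikov–Kaplan–Simon [CKS]). *If $K$ is a field of characteristic $p$ in which no formula has $\mathrm{TP}_2$, then $K/\wp(K)$ is finite.*

*Proof.* Suppose that $d_0,d_1,\dots\in K$ are pairwise incongruent. Let $\psi(x;y,z)$ say that $xy\equiv z$. Given $N$, take $s$ from Lemma 2 and put $w_{j,l}=(s^j,d_l)$. The first property holds by the choice of the $d_l$, and the second holds by Lemma 2. ∎

## 4. Rings and henselianity

Rings are commutative and unital. A local ring is *henselian* if, for every monic polynomial $f$ over it, each simple root of the reduction of $f$ in the residue field lifts to a root of $f$. We use the standard fact that a structure interpretable, with parameters, in an $n$-dependent structure is $n$-dependent.

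**Theorem 5.** *Every $n$-dependent $\mathbb F_p$-algebra $R$ is a finite product of henselian local rings.*

For $n=1$ this is [J1, Theorem 3.21]. The new ingredient is Step 1 below, which repeats the calculation of Section 2. Step 2 adapts a known argument for NIP rings (see [dEH]). Steps 3 and 4 are standard commutative algebra, and follow the strategy of [J1] of first decomposing into local rings.

*Proof.* Let $J$ be the Jacobson radical of $R$. It is definable, since $x\in J$ if and only if $1-xy$ is a unit for every $y$.

**Step 1: $\wp(J)=J$.** The set $\wp(J)$ is a definable additive subgroup of $J$. In this step, $\equiv$ denotes congruence modulo $\wp(J)$, so $u\equiv u^p$ for all $u\in J$.

Suppose that $t\in J\setminus\wp(J)$, and let $N\ge1$. The matrix $V=(t^{jp^i})_{j,i<N}$ has determinant
$$
\Delta=\prod_{i<l<N}\big(t^{p^l}-t^{p^i}\big)=\prod_{i<l<N}t^{p^i}\big(t^{p^l-p^i}-1\big).
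$$
Since $t\in J$, this is a unit times a power of $t$. Hence $t^q\in\Delta J$ for a sufficiently large power $q$ of $p$. Put $e=t^q$, and note that $e\equiv t\not\equiv0$.

Let $e_0,\dots,e_{N-1}\in\{0,e\}$. These elements lie in $\Delta J$, and $V\operatorname{adj}(V)=\Delta\cdot\mathrm{Id}$, so the system (1) has a solution with all $b_i\in J$. Every summand in (1) then lies in $J$. Therefore (2) holds modulo $\wp(J)$, with $s=t^{p^N}$.

Taking $N=m^n$, we obtain (3) modulo $\wp(J)$. As in Section 2, the formula $x\,y_0\cdots y_{n-1}\in\wp(J)$ has $\mathrm{IP}_n$, a contradiction.

**Step 2: $R$ has finitely many maximal ideals.** Suppose not. Given $m$, choose distinct maximal ideals $M_\eta$ for $\eta\in[m]^n$. By the Chinese remainder theorem, there are $a_{k,i}\in R$ whose residue modulo $M_\eta$ is $0$ if $\eta_k=i$, and $1$ otherwise. Put
$$
A_\eta=\sum_{k<n}Ra_{k,\eta_k}\subseteq M_\eta,
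\qquad
u_\eta=1-\prod_{k<n}(1-a_{k,\eta_k})\in A_\eta .
$$
Then $u_\eta\in 1+M_\nu$ whenever $\nu\ne\eta$.

For $I\subseteq[m]^n$, let $c_I=\prod_{\eta\in I}u_\eta$. If $\nu\in I$, then $c_I\in A_\nu$. If $\nu\notin I$, then $c_I\in1+M_\nu$, so $c_I\notin A_\nu$. Thus the formula $x\in Ry_0+\dots+Ry_{n-1}$ has $\mathrm{IP}_n$, a contradiction.

**Step 3: $R$ is a finite product of local rings.** We use induction on the number $r$ of maximal ideals. The case $r\le1$ is trivial.

For $r\ge2$, choose $a\in R$ with residue $1$ at one maximal ideal and residue $0$ at all the others. Then $\wp(a)\in J$, so Step 1 gives $h\in J$ with $\wp(h)=\wp(a)$. The element $b=a-h$ satisfies $b^p=b$. Hence $\varepsilon=b^{p-1}$ is an idempotent with the same residues as $a$.

It follows that $R\cong R\varepsilon\times R(1-\varepsilon)$. The first factor is local. The second is an $n$-dependent $\mathbb F_p$-algebra with $r-1$ maximal ideals, so the induction hypothesis applies to it.

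**Step 4: the local factors are henselian.** Each factor is $n$-dependent, so we may assume that $R$ is local, with maximal ideal $M$ and residue field $\kappa$. Let $f\in R[X]$ be monic, and let $\alpha\in\kappa$ be a simple root of its reduction $\bar f$.

The $\mathbb F_p$-algebra $B=R[X]/(f)$ is interpretable in $R$. By Step 3, it is a finite product of local rings $B_i$. Each $B_i$ is a nonzero direct summand of a finite free module over the local ring $R$, so it is free of finite positive rank. Therefore
$$
\kappa[X]/(\bar f)\cong\prod_i B_i/MB_i
$$
is the decomposition of $\kappa[X]/(\bar f)$ into local rings. Since $\alpha$ is a simple root, one of these factors is $\kappa[X]/(X-\alpha)=\kappa$. The corresponding $B_i$ has rank one, and $1$ generates it by Nakayama's lemma. So $R\to B_i$ is an isomorphism, and the image of $X$ in $B_i$ gives a root of $f$ in $R$ lifting $\alpha$. ∎

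Applying Theorem 5 to a valuation ring gives the following result. Its original proof analyses how Bays's isomorphism interacts with several valuations.

**Corollary 6** (Chernikov–Hempel [CH]). *Every $n$-dependent valued field of positive characteristic is henselian.*
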